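# A direct proof of improvement of flatness for the one-phase problem $w\Delta w=h(\nabla w)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Farah's improvement of flatness theorem for the free boundary problem that generalizes the Alt–Phillips equation with negative powers. We compare the solution, in a wide cylinder, with one explicit solution of the linearized equation. The proof needs no Harnack inequality, no compactness argument, and no regularity theory for the linearized problem.

## 1. Introduction

Let $f\in C^2(\mathbb S^{n-1})$ be positive, and let $D$ be the star-shaped domain with $\partial D=\{f(\nu)\nu:\nu\in\mathbb S^{n-1}\}$. Let $h\in C^1(\mathbb R^n)$ satisfy
$$h=0\ \text{ on }\partial D,\qquad \nabla h(f(\nu)\nu)\cdot\nu<f(\nu)\ \text{ for all }\nu\in\mathbb S^{n-1}.\tag{1}$$
Farah [F] also assumes that $h<0$ in $D$ and $h>0$ outside $\overline D$. We will not need this.

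Following [F], a continuous function $w\ge0$ is a *solution* if it satisfies two conditions.

**(I)** $w\Delta w=h(\nabla w)$ in $\{w>0\}$, in the viscosity sense.

**(FB)** Let $x_0$ be a point of the free boundary $FB(w)=\partial\{w>0\}$, and let $\Gamma$ be a $C^3$ hypersurface through $x_0$. Let $d$ be the distance to $\Gamma$ on one side, and let $\eta>0$ and $\mu\in(0,1)$. Then at $x_0$ the function $f(\nabla d)d+\eta d^{1+\mu}$ does not touch $w$ from below, and $f(\nabla d)d-\eta d^{1+\mu}$ does not touch $w$ from above. Both functions are taken to be zero on the other side of $\Gamma$.

Constants depending only on $n,f,h$ are called universal. The letters $c,C$ denote positive universal constants.

**Theorem.** *Assume (1). There are universal $r_0\in(0,1)$ and $C$ such that for each $r\in(0,r_0]$ there is $\varepsilon_0=\varepsilon_0(r,n,f,h)>0$ with the following property. Let $w$ be a solution in $B_1$ with $0\in FB(w)$, and suppose that for some $\varepsilon\in(0,\varepsilon_0)$*
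$$f(e_n)x_n-\varepsilon\le w\le (f(e_n)x_n+\varepsilon)_+\quad\text{in }B_1 .$$
*Then for some $\nu\in\mathbb S^{n-1}$, with $\varepsilon'=C\varepsilon r^2|\log r|^{n+1}$,*
$$f(\nu)\,x\cdot\nu-\varepsilon'\le w\le (f(\nu)\,x\cdot\nu+\varepsilon')_+\quad\text{in }B_r .$$

Fixing a universal $r$ with $Cr|\log r|^{n+1}\le\frac12$ gives $\varepsilon'\le r\varepsilon/2$. This is exactly [F, Theorem 1.7], the main free boundary regularity theorem of that paper. The other results of [F] are neither used nor reproved here.

### Previous proofs

De Silva [D] introduced the now standard method for the Bernoulli problem $h=0$. De Silva and Savin extended it to general $h$ with the opposite signs [DS1], and to the Alt–Phillips problem with negative powers [DS2]. In the latter model case, Chen, Lan and Wu [CLW] obtain the rate $C\varepsilon r^2$ by the same method. Farah [F] treats the present class of equations. Zahl's recent work on the fully nonlinear problem [Z] also follows this method.

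For the present problem the method has five stages:

1. interior gradient estimates and the interior Harnack inequality;
2. a partial Harnack inequality at the free boundary;
3. iteration of that inequality, to get compactness of $(w-f(e_n)x_n)/\varepsilon$;
4. a second barrier argument, showing that limits are viscosity solutions of a singular oblique derivative problem;
5. a $C^{1,\alpha}$ estimate for viscosity solutions of that problem.

The last stage is a regularity theorem in its own right. The linear problem occupies the final section of [DS1], and [F] refers to De Silva and Savin at this point.

### What is new

Stages 2, 3 and 5 can be omitted. In a cylinder of height about $1$ and radius $R$, the lateral boundary values have an exponentially small effect near the origin. So we need a modulus of continuity only on the *top* of the cylinder, which is far from the free boundary. We extend the top values by a Fourier integral to a smooth solution $U$ of the linearized problem. One comparison lemma shows that the normalized solution is close to $U$, and Taylor's formula for $U$ finishes the proof.

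Apart from calculus and Fourier inversion, the only result we quote is the theorem on sums for semicontinuous functions [CIL]. We use it once, away from the free boundary. We also avoid the growth hypothesis $h(p)\le C_h|p|^2$ with $C_h<1$, under which the interior estimates of [F] are obtained.

Several ingredients are borrowed. The linearization and the sliding of barriers are as in [D, DS1]. Corrections of order $d^{1+\mu}$ come from [DS2, F]. Lemma 2 is the method of Ishii and Lions [IL], and the function $W$ below is a classical Phragmén–Lindelöf barrier. For minimal surfaces, Salib [S] has removed the compactness step while keeping the Harnack inequality.

## 2. Notation

Write $x=(x',x_n)$ and $f_0=f(e_n)$. Replacing $w,\varepsilon,f,h$ by $w/f_0,\ \varepsilon/f_0,\ f/f_0,\ h(f_0\,\cdot)/f_0^2$, we may assume $f(e_n)=1$. Set
$$N(p)=\frac{|p|}{f(p/|p|)},\qquad \omega=\nabla N(e_n),\qquad s=\partial_nh(e_n)<1 .$$
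The function $N$ is $1$-homogeneous and $C^2$ away from $0$, and $\partial D=\{N=1\}$. By Euler's identity, $\omega=(\omega',1)$.

For $p\ne0$ put $\hat p=p/N(p)$. Since $h(\hat p)=0$ and $p-\hat p=(N(p)-1)\hat p$,
$$h(p)=\sigma(p)\,(N(p)-1),\qquad \sigma(p)=\int_0^1\nabla h\big(\hat p+t(p-\hat p)\big)\cdot\hat p\,dt.\tag{2}$$
The function $\sigma$ is continuous, and $\sigma(e_n)=s$.

**The linearized operator.** Call $V\in C^\infty(\mathbb R^n)$ *admissible* if $\omega\cdot\nabla V=0$ on $\{x_n=0\}$. In that case
$$\omega\cdot\nabla V=x_nQ,\qquad Q(x)=\int_0^1\omega\cdot\nabla\partial_nV(x',tx_n)\,dt,$$
and we define the smooth function
$$LV=\Delta V-sQ .$$

**Rescaling.** Let $R\ge3$, to be chosen in terms of $r$. Replace $w$ by $2R\,w(\cdot/2R)$ and $\varepsilon$ by $2R\varepsilon$, so that $w$ is a solution in $B_{2R}$. Put
$$u=\frac{w-x_n}{\varepsilon},\qquad P=\overline{\{w>0\}}\cap B_{2R}.$$
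The hypotheses become
$$u\ge-1\ \text{ in }B_{2R},\qquad u\le1\ \text{ on }P,\qquad 0\in P,\qquad u(0)=0.\tag{3}$$

## 3. Explicit solutions of the linearized problem

**Lemma 1.** *There are universal $\Lambda\ge1$ and $b\in(0,1)$, and complex admissible functions $E_\xi$ depending continuously on $\xi\in\mathbb R^{n-1}$, such that*
$$LE_\xi=0,\qquad E_\xi(x',1)=e^{i\xi\cdot x'},\qquad |E_\xi|\le1\ \text{ for }0\le x_n\le1,$$
*and*
$$|\nabla^jE_\xi(x)|\le C_j|\xi|^je^{\Lambda|\xi|(|x_n|-2b)}\qquad\text{for all }x\in\mathbb R^n,\ j\ge0.\tag{4}$$

*Proof.* We take $E_\xi=e^{i\xi\cdot x'}G(x_n)/G(1)$. With $\beta=\omega'\cdot\xi$ and $\mathcal D=\partial_t^2-\frac st\partial_t$, we need
$$\mathcal DG=\Big(|\xi|^2+\frac{is\beta}{t}\Big)G,\qquad G'(0)=-i\beta G(0).$$
This is solved by $G(t)=\sum a_kt^k/k!$, where
$$a_0=1,\qquad a_1=-i\beta,\qquad (k-s)a_{k+1}=k|\xi|^2a_{k-1}+is\beta a_k\quad(k\ge1).$$
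Since $s<1$ and $|\beta|\le C|\xi|$, induction gives $|a_k|\le(\Lambda|\xi|)^k$ for a universal $\Lambda\ge1$. Hence $G$ is entire and
$$|G^{(j)}(t)|\le(\Lambda|\xi|)^je^{\Lambda|\xi||t|}.$$

For a lower bound, let $q=|G|^2$ and $\zeta=\cosh(\lambda|\xi|t)$, where $\lambda=(1+|s|)^{-1/2}$. For $t>0$ we have $0\le\zeta'/t\le\zeta''$, so $\mathcal D\zeta\le|\xi|^2\zeta$. Also
$$\mathcal Dq=2|G'|^2+2\operatorname{Re}(\overline G\,\mathcal DG)=2|G'|^2+2|\xi|^2q\ge|\xi|^2q .$$
Therefore $J=t^{-s}(q'\zeta-q\zeta')$ satisfies $J'=t^{-s}(\zeta\,\mathcal Dq-q\,\mathcal D\zeta)\ge0$. Since $q'(0)=\zeta'(0)=0$, we have $J=O(t^{1-s})\to0$ as $t\to0^+$. Thus $J\ge0$, so $q/\zeta$ is nondecreasing on $[0,\infty)$, with initial value $1$.

It follows that $|G|$ is nondecreasing on $[0,\infty)$ and that $|G(1)|\ge\frac12e^{\lambda|\xi|/2}$. The lemma follows with $b=\lambda/(4\Lambda)$. ∎

We also need a supersolution that grows exponentially in $x'$. For $\kappa\in(0,1)$ let
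$$Z=\cosh\big(\kappa|x'-x_n\omega'|\big),\qquad W=(2-x_n^2)Z .$$
The function $Z$ is smooth, with $\omega\cdot\nabla Z=0$ and $|\nabla Z|+|\nabla^2Z|\le C\kappa Z$. So $W$ is admissible with $Q=-2Z$, and $LW\le(-2+2s+C\kappa)Z$ for $|x_n|\le1$. Fixing a small universal $\kappa$, we obtain
$$LW\le-(1-s),\qquad W\ge1,\qquad W\ge ce^{\kappa|x'|}\qquad\text{for }|x_n|\le1.\tag{5}$$

From now on we work in the cylinder
$$\Omega=\{|x'|<R,\ -b<x_n<1\}\Subset B_{2R}.$$

## 4. A Lipschitz bound on the top

We use the theorem on sums [CIL, Theorem 3.2] in the following form. Suppose that $u$ is continuous, that $u(x)-u(y)-\Psi(x,y)$ has an interior local maximum at $(x,y)$, and that $\Psi$ is $C^2$ near that point. Then for each $\theta>0$ there are symmetric matrices $X,Y$ with
$$(\nabla_x\Psi,X)\in\overline J^{2,+}u(x),\qquad(-\nabla_y\Psi,Y)\in\overline J^{2,-}u(y),$$
$$\operatorname{diag}(X,-Y)\le\nabla^2\Psi+\theta(\nabla^2\Psi)^2 .$$
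Here $\overline J^{2,\pm}$ are the closed second-order semijets, on which the viscosity inequalities hold.

**Lemma 2.** *If $\varepsilon\le c$, then $u(\cdot,1)$ is $C$-Lipschitz on $\{|x'|\le R+1\}$.*

*Proof.* Fix $z=(z',1)$ with $|z'|\le R+1$, and let $B=\overline B_{1/2}(z)\subset B_{2R}$. For $\varepsilon\le\frac14$, (3) gives $w\ge\frac14$ and $|u|\le1$ in $B$. There $u$ is a viscosity solution of
$$\Delta u=H(x,\nabla u),\qquad H(x,p)=\frac{h(e_n+\varepsilon p)}{\varepsilon w(x)}.$$
The function $H$ is continuous. Since $h(e_n)=0$, there is a universal $A\ge1$ such that $|H(x,p)|\le A|p|$ whenever $|p|\le1/\varepsilon$.

We claim that, for a large universal $K$,
$$u(x)-u(y)\le\Psi(x,y):=K\big(1-e^{-A|x-y|}\big)+32|x-z|^2\qquad\text{on }B\times B.$$
Otherwise $u(x)-u(y)-\Psi(x,y)$ has a positive maximum at some $(x,y)$. There $x\ne y$ and $\Psi<2$. Hence $|x-z|<\frac14$ and, for large $K$, $|x-y|<\frac14$. So both points are interior. Put
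$$e=\frac{x-y}{|x-y|},\qquad \ell=KAe^{-A|x-y|}\in[KAe^{-A},KA].$$
Then $|\nabla_x\Psi|\le\ell+16$ and $|\nabla_y\Psi|=\ell$.

Apply the matrix inequality to the vector $(e,-e)$, and to $(e',e')$ for each $e'$ in an orthonormal basis of $e^\perp$. Adding the results, with $\theta$ small, gives
$$\operatorname{tr}X-\operatorname{tr}Y\le-4A\ell+64n+1 .$$
If $\varepsilon\le1/(KA+16)$, the equation gives
$$\operatorname{tr}X-\operatorname{tr}Y\ge-A(2\ell+16).$$
Thus $2A\ell\le16A+64n+1$, which is false for large $K$. This proves the claim.

Taking $x=z$ gives $u(z)-u(y)\le KA|z-y|$ for all $y\in B$. Since $z'$ was arbitrary, the lemma follows. ∎

## 5. Comparison with the linearized problem

**Lemma 3.** *Given $\delta\in(0,1)$ and $M>0$, there is $\varepsilon_1(\delta,M,n,f,h)>0$ such that the following holds for $\varepsilon\le\varepsilon_1$ and every real admissible $V$ with $\|V\|_{C^4(\overline\Omega)}\le M$.*

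*(a) If $LV\ge\delta$ in $\Omega$ and $u\ge V$ on $\partial\Omega$, then $u\ge V-2\delta$ in $\Omega$.*

*(b) If $LV\le-\delta$ in $\Omega$ and $u\le V$ on $P\cap\partial\Omega$, then $u\le V+2\delta$ in $P\cap\Omega$.*

*Proof.* Upper signs refer to (a) and lower signs to (b). Error terms are uniform as $\varepsilon\to0$, for fixed $M$. Fix $\mu\in(0,1)$ with $\mu>s$. For $t\in[\delta,M+2]$ define on $\overline\Omega$
$$\psi=x_n+\varepsilon(V\mp t),\qquad m=N(\nabla\psi)-\varepsilon Q\psi,\qquad \phi=\frac\psi m,\qquad v_t=\phi\pm\varepsilon^2\phi_+^{1+\mu}.$$
The division by $m$ is designed to put $\nabla\phi$ exactly on $\partial D$ where $\phi=0$.

*Step 1: estimates for $\phi$.* Let $T(p)=N(e_n+p)-1-\omega\cdot p$. This function is $C^2$ near $0$, with $T(0)=0$ and $\nabla T(0)=0$. Since $\omega\cdot\nabla V=x_nQ$,
$$m-1=T(\varepsilon\nabla V)-\varepsilon^2Q\,(V\mp t).$$
As $\|Q\|_{C^2(\overline\Omega)}\le CM$, the chain rule gives
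$$\|m-1\|_{C^2(\overline\Omega)}=O(\varepsilon^2),\qquad\|\phi-\psi\|_{C^2(\overline\Omega)}=O(\varepsilon^2).\tag{6}$$
In particular $\psi$, $\phi$ and $v_t$ have the same sign. From $\nabla\phi=(\nabla\psi-\phi\nabla m)/m$ and the homogeneity of $N$,
$$N(\nabla\phi)=\frac{N(\nabla\psi)}m+O(\varepsilon^2|\phi|)=1+\varepsilon Q\phi+O(\varepsilon^2|\phi|).\tag{7}$$

*Step 2: the equation where $\phi>0$.* Write $v=v_t$ and $\tau=\pm(1+\mu)\varepsilon^2\phi^\mu$. Then
$$v=(1+o(1))\phi,\qquad\nabla v=(1+\tau)\nabla\phi=e_n+o(1),\qquad\Delta v=(1+\tau)\Delta\phi+\mu\tau\frac{|\nabla\phi|^2}{\phi}.$$
By (6),
$$v\Delta v=\varepsilon\phi\,(\Delta V+o(1))+\tau\,(\mu+o(1)).$$
By (2) and (7),
$$h(\nabla v)=\sigma(\nabla v)\big((1+\tau)N(\nabla\phi)-1\big)=\varepsilon\phi\,(sQ+o(1))+\tau\,(s+o(1)).$$
Subtracting, we find that for small $\varepsilon$
$$\pm\big(v\Delta v-h(\nabla v)\big)=\varepsilon\phi\,(\pm LV+o(1))+|\tau|\,(\mu-s+o(1))>0.\tag{8}$$

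*Step 3: the expansion where $\phi=0$.* The set $\Gamma=\{\psi=0\}\cap\Omega$ is a smooth hypersurface. Let $\nu$ be its unit normal pointing into $\{\phi>0\}$, and let $d$ be the distance to $\Gamma$ on that side. By (7), $\nabla\phi=f(\nu)\nu$ on $\Gamma$.

Near any point of $\Gamma$, Taylor's formula along normals gives $\phi=f(\nabla d)d+O(d^2)$ and $\phi\ge d/2$ on the positive side. Since $\mu<1$, in a small enough neighborhood of that point
$$\pm\big((v_t)_+-f(\nabla d)d\big)\ge\tfrac18\varepsilon^2d^{1+\mu}.\tag{9}$$

*Step 4: sliding.* Let $S=\overline\Omega$ in case (a) and $S=P\cap\overline\Omega$ in case (b). By (6),
$$\pm(w-v_t)=\varepsilon\big(\pm(u-V)+t+O(\varepsilon)\big).\tag{10}$$
For small $\varepsilon$, this is positive on $S\cap\partial\Omega$ for all $t\in[\delta,M+2]$. By (3), it is positive on all of $S$ when $t=M+2$. It suffices to show that it is positive on $S$ when $t=\delta$.

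If not, then by continuity there is a $t$ for which the minimum of (10) over $S$ is zero. The minimum is attained at some $x_0\in S\cap\Omega$. In case (a), $(v_t)_+$ touches $w$ from below at $x_0$, because $w\ge0$. In case (b) it touches from above, because $w=0$ outside $P$.

If $w(x_0)>0$, then (8) contradicts (I). If $w(x_0)=0$, then $x_0\in\Gamma$. Moreover $x_0\in FB(w)$: in case (a) because $w\ge v_t>0$ on one side of $\Gamma$, and in case (b) because $x_0\in P$. Now (9) contradicts (FB). ∎

## 6. Proof of the Theorem

Set
$$R=\frac{2n+1}{\kappa}\log\frac1r,\qquad\delta=r^2,\qquad\rho=2Rr .$$
We take $r$ universally small, so that in particular $R\ge3$ and $\rho<b$. We then take $\varepsilon$ small depending on $r$.

**The approximating function.** Let
$$g(x')=\min\{1,(R+1-|x'|)_+\}\,u(x',1),$$
extended by zero to $\mathbb R^{n-1}$. Then $|g|\le1$, and $g$ is $C$-Lipschitz by Lemma 2. Its Fourier transform $\hat g(\xi)=(2\pi)^{1-n}\int g\,e^{-i\xi\cdot x'}dx'$ satisfies $|\hat g|\le CR^{n-1}$. Define
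$$U(x)=\operatorname{Re}\int_{\mathbb R^{n-1}}\hat g(\xi)\,e^{-\delta^2|\xi|^2}E_\xi(x)\,d\xi .$$
(When $n=1$, this means $U\equiv u(1)$.)

By (4) we may differentiate under the integral any number of times. Thus $U$ is admissible, $LU=0$, and $\|U\|_{C^4(\overline\Omega)}$ is bounded in terms of $r$ and universal constants.

The function $U(\cdot,1)$ is the convolution of $g$ with the heat kernel at time $\delta^2$. Since $g$ is $C$-Lipschitz, there is a universal $C_0$ with
$$|U-u|\le C_0\delta\qquad\text{on }\{|x'|\le R,\ x_n=1\}.\tag{11}$$
Lemma 1 gives $|E_\xi|\le C$ in $\overline\Omega$, and $|\nabla^jE_\xi|\le C_j|\xi|^je^{-\Lambda b|\xi|}$ in $B_b$. Integrating in $\xi$,
$$|U|\le C(R/\delta)^{n-1}\ \text{ in }\overline\Omega,\qquad|\nabla U|+|\nabla^2U|\le CR^{n-1}\ \text{ in }B_b.\tag{12}$$

**Comparison.** Let $C_1=\max\{C_0,(1-s)^{-1}\}$ and
$$V_\pm=U\pm C_1\delta W .$$
These functions are admissible, and their $C^4(\overline\Omega)$ norms are at most some $M=M(r)$. By (5), $LV_-\ge\delta$ and $LV_+\le-\delta$ in $\Omega$. We check that $u\ge V_-$ on $\partial\Omega$ and $u\le V_+$ on $P\cap\partial\Omega$.

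* On the top $\{x_n=1\}$, this follows from (11) and $W\ge1$.
* On the side $\{|x'|=R\}$, (5) and (12) give, for small $r$,
$$C_1\delta W\ge c\,r^{1-2n}\ge1+CR^{n-1}r^{2-2n}\ge1+|U| .$$
So $V_-\le-1$ and $V_+\ge1$ there, and (3) applies.
* On the bottom $\{x_n=-b\}$, we have $u\ge b/\varepsilon\ge M$ for small $\varepsilon$, because $w\ge0$. The set $P$ does not meet the bottom, because $P\subset\{x_n\ge-\varepsilon\}$ by (3).

Since $W\le C$ in $B_b$, Lemma 3 gives
$$u\ge U-C\delta\ \text{ in }B_b,\qquad u\le U+C\delta\ \text{ in }P\cap B_b.\tag{13}$$

**Conclusion.** Evaluating (13) at $0$ gives $|U(0)|\le C\delta$. Let $a=\nabla U(0)$ and $p=e_n+\varepsilon a$. Since $\delta\le\rho^2$, Taylor's formula together with (12) and (13) yields
$$p\cdot x-C\varepsilon R^{n-1}\rho^2\le w\le\big(p\cdot x+C\varepsilon R^{n-1}\rho^2\big)_+\qquad\text{in }B_\rho.\tag{14}$$

Because $U$ is admissible, $\omega\cdot a=0$. Hence $|N(p)-1|\le C\varepsilon^2|a|^2$. Put $\nu=p/|p|$. Then $f(\nu)\nu=p/N(p)$, so for small $\varepsilon$
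$$|f(\nu)\nu-p|\le C\varepsilon^2R^{2n-2}\le\varepsilon\rho .$$
Therefore (14) holds with $f(\nu)\nu$ in place of $p$, after enlarging $C$.

Finally, undo the rescaling of Section 2. The ball $B_\rho$ becomes $B_r$. In terms of the original $\varepsilon$, the error becomes
$$C\varepsilon R^{n-1}\rho^2\le C\varepsilon r^2|\log r|^{n+1}.$$
This proves the Theorem. ∎

## 7. Remarks

**Uniformity.** The constants depend only on $n$, $\min f$, $\|f\|_{C^2}$, the smallest gap in the inequality in (1), and the size and modulus of continuity of $\nabla h$ on $\overline B_{2\max f}$. In particular they do not depend on the direction $e_n$, so the Theorem can be iterated in the usual way.

**The opposite sign.** When $f\in C^2$, the same proof gives improvement of flatness in the setting of [DS1], which includes the Bernoulli problem. There $\sigma\le0$. The free boundary condition says that, for $\varphi\in C^2$ with nonzero gradient, $\varphi_+$ cannot touch from below if $N(\nabla\varphi)>1$, nor from above if $N(\nabla\varphi)<1$.

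Take $\mu=0$ in Lemma 3. The last term in (8) becomes $-|\tau|\sigma(\nabla v)\ge0$. Step 3 is replaced by the identity $N\big((1\pm\varepsilon^2)\nabla\phi\big)=1\pm\varepsilon^2$ on $\Gamma$. Nothing else changes.
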